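# Entropy production in a parametric amplifier using antisymmetric replicas: exact solution for Fock superpositions and monotonicity in the gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy generated by amplifying a superposition of the vacuum and a Fock state was reported by Gagatsos *et al.* to be a convex combination of the entropies of the two components. We show that this law is false for every photon number and every gain. By antisymmetrizing the replicas, which avoids analytic continuation, we obtain the exact entropy for a superposition of any two Fock states as an exponentially convergent series. We then prove a law valid for every pure input on any number of modes: the entropy in excess of the vacuum value never decreases with the gain. This strengthens the minimum output entropy theorem for the amplifier and gives a sharp upper bound in terms of the Wehrl entropy.

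---

Parametric amplification is the basic example of a Bogoliubov transformation and a building block of bosonic Gaussian channels [1]. A signal mode $a$ is coupled to an idler mode $b$, initially in the vacuum, by $U=e^{r(a^\dagger b^\dagger-ab)}$ with $r>0$. We write $G=\cosh^2r$ for the gain, $\tau=\tanh r$, and $q=\tau^2=1-1/G$. For a pure input, both modes leave with the same von Neumann entropy. For the vacuum it is $S_0=g(G-1)$, where $g(N)=(N+1)\ln(N+1)-N\ln N$.

The minimum of this entropy is well understood. Coherent states attain it for any number of modes [2], and Gaussian optimality has recently been extended to all Gaussian channels and all Rényi orders $n\ge1$ [3]. At fixed input entropy, thermal states are optimal for one mode [4]. Multimode versions for other channels [5] and a proof of the entropy photon-number inequality [6] have just been announced. It is also known that amplification at infinite gain reproduces the Wehrl entropy [7].

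Much less is known about the entropy of a given non-Gaussian input at finite gain. Fock states $|m\rangle$ are tractable because their output is diagonal [8]; we call their entropies $S_m$. Gagatsos, Karanikas, Kordas and Cerf [9] introduced the replica method to go further. For the input $(|0\rangle+z|m\rangle)/\sqrt{1+z^2}$ they arrived at

$$S(p)\overset{?}{=}(1-p)S_0+pS_m,\qquad p=\frac{z^2}{1+z^2}.\tag{1}$$

We know of no later correction or extension of this formula.

In this Letter, we disprove Eq. (1) and replace it with an exact expression for any two Fock states, Eq. (7). We then treat arbitrary inputs and show that none produces entropy more slowly than the vacuum at any stage of the amplification, Eq. (13). Complete proofs are given in the Supplemental Material (SM).

*Antisymmetric replicas.*—The usual replica method evaluates $\operatorname{tr}\rho^n$ at integer $n$ and differentiates at $n=1$, which requires the correct continuation in $n$. We instead project $n$ replicas onto their antisymmetric subspace, with projector $\mathcal A_n$, and sum over $n$:

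$$\det(1+t\rho)=\sum_{n\ge0}t^n\operatorname{tr}\big(\rho^{\otimes n}\mathcal A_n\big).\tag{2}$$

For any positive trace-class operator $T$,

$$-\operatorname{tr}T\ln T=\int_0^\infty\frac{dt}{t^2}\Big[\ln\det(1+tT)-(\operatorname{tr}T)\ln(1+t)\Big],\tag{3}$$

so only integer numbers of replicas enter. Representations of this kind are known [10], and truncations of Eq. (2) have been used to approximate spectra [11]. Here the whole series can be summed.

*Amplifying a Fock state.*—The input $|m\rangle$ becomes $\sum_k(\lambda_k^{(m)})^{1/2}|k+m,k\rangle$, where [8]

$$\lambda^{(m)}_k=(1-q)^{m+1}\binom{k+m}{k}q^k,\qquad S_m=-\sum_k\lambda_k^{(m)}\ln\lambda_k^{(m)}.\tag{4}$$

Equation (2) then reads $\prod_k(1+t\lambda_k^{(m)})$, the partition function of a lattice gas with independent sites. Coherence between two Fock states will make neighboring sites exclude each other.

*Superposition of Fock states.*—Take the input $\sqrt{1-p}\,|l\rangle+\sqrt p\,|m\rangle$ with $d=m-l\ge1$. A relative phase can be removed by a phase-space rotation. Set $u_k=\lambda_k^{(l)}$ and $v_k=\lambda_k^{(m)}$, both zero for $k<0$. The joint output is

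$$|\Psi\rangle=\sum_{k\ge0}\Big(\sqrt{(1-p)u_k}\,|k+l,k\rangle+\sqrt{pv_k}\,|k+m,k\rangle\Big).\tag{5}$$

Regard its coefficients as a matrix $\Psi$, so that the signal state is $\rho=\Psi\Psi^\dagger$. Call $U_k$ and $V_k$ the two entries of column $k$. Since $V_k$ shares its row with $U_{k+d}$, the entries form $d$ chains $U_k,V_k,U_{k+d},V_{k+d},\dots$, with $0\le k<d$.

By the Cauchy–Binet formula, the coefficient of $t^n$ in Eq. (2) is the sum of the squared $n\times n$ minors of $\Psi$. The chains have no cycles, so each minor has at most one nonzero term, a product of entries no two of which are neighbors. Thus $\det(1+t\rho)$ is the partition function of a hard-core gas with activities $t(1-p)u_k$ and $tpv_k$, that is, of a monomer–dimer system [12]. Adding the sites one at a time gives

$$\det(1+t\rho)=\prod_{k\ge0}A_kB_k,\qquad A_k=1+\frac{t(1-p)u_k}{B_{k-d}},\quad B_k=1+\frac{tpv_k}{A_k},\tag{6}$$

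with $B_k=1$ for $k<0$. We insert this in Eq. (3) and compare with the gas without exclusion. With $h$ the binary entropy, the exact output entropy is

$$\boxed{\begin{aligned}S(p)&=(1-p)S_l+pS_m+h(p)-\sum_{k\ge0}I_k,\\ I_k&=\int_0^\infty\frac{dt}{t^2}\ln\frac{[1+t(1-p)u_k][1+tpv_k]}{A_kB_k}.\end{aligned}}\tag{7}$$

Each $A_kB_k$ is an explicit rational function of $t$. The terms obey (SM, Sec. 1)

$$0\le I_k\le2\sqrt{p(1-p)u_k}\,\big(\sqrt{v_k}+\sqrt{v_{k-d}}\big)=O\big(k^{(l+m)/2}q^k\big).\tag{8}$$

Truncating the series therefore gives upper and lower bounds that converge exponentially.

Equation (1) asserts that $\Delta(p)=S(p)-(1-p)S_l-pS_m$ vanishes when $l=0$. In Sec. 2 of the SM we prove the following, at every gain $G>1$.

(i) *For adjacent levels, $m=l+1$, the function $S(p)$ is strictly convex. Hence*

$$\Delta(p)<0\quad\text{for all }0<p<1.\tag{9}$$

*For $l=0$, $m=1$ it is also strictly increasing.*

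(ii) *For $l=0$ and any $m$, with $\phi(x)=x\ln x/(x-1)$,*

$$S(p)=S_0+\big[m\,\phi(q)-\phi(q^m)\big]\,p+o(p).\tag{10}$$

(iii) *For $l=0$ and $m\ge2$,*

$$\Delta'(0)\ge q-\phi(q^m)>0,\qquad\Delta'(1)<0,\tag{11}$$

*and $\Delta$ has at most finitely many zeros in $[0,1]$.*

Equation (1) thus fails for all $0<p<1$ if $m=1$, and for all but finitely many $p$ if $m\ge2$. The error can approach one bit. Indeed, for $l=0$ and $m\to\infty$ each $v_k$ tends to zero while $\sum_k\sqrt{u_k}<\infty$, so Eq. (8) gives $\Delta(p)\to h(p)$.

For $m=1$ there is a quick independent check. After its mean field is removed, the idler carries $(G-1)(1+p^2)$ photons on average. Therefore $S(p)\le g[(G-1)(1+p^2)]=S_0+O(p^2)$, which agrees with Eq. (10) and excludes Eq. (1).

The faulty step in Ref. [9] concerns a remainder $F^{(m)}(n)$, defined at integer $n$, whose derivative at $n=1$ is claimed to vanish. Its $z^2$ coefficient is $n\big(\frac{1-q}{1-q^n}\big)^m\frac{q^m-q^{mn}}{1-q^m}$. This expression is zero at $n=1$, but its derivative there is the term $\phi(q^m)$ of Eq. (10).

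*Amplifying an arbitrary state.*—Let $\omega$ be any state of $K$ modes, possibly entangled, mixed, or of infinite energy. Amplify each mode with gain $G$. Let $\sigma$ be the state of the idlers and $\mathcal S(G)$ its entropy. For pure $\omega$ this equals the output entropy of the signal; for mixed $\omega$ it is the entropy exchange.

We compare $Z_n=\operatorname{tr}\sigma^n$ with its vacuum value $Z_n^{0}=[(1-q)^n/(1-q^n)]^K$, working directly at real $n$. In Sec. 3 of the SM we derive three sum rules in the Schmidt basis of the output. They imply that, *for every input and every $1<n\le2$,*

$$Z_n/Z_n^0\ \text{ is a nonincreasing function of }G\in[1,\infty).\tag{12}$$

Letting $n\to1$, we find for $G'\ge G\ge1$

$$\boxed{\mathcal S(G')-Kg(G'-1)\ \ge\ \mathcal S(G)-Kg(G-1).}\tag{13}$$

Coherent states give equality.

The special case $G=1$ is the multimode minimum output entropy theorem for the amplifier [2], which our proof does not use. The constrained theorems give information in the opposite direction. Lowering the gain acts on the idlers as a pure loss, so the results of Refs. [4,6] bound the growth of $\mathcal S$ from above. Equation (13) bounds it from below.

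Now let $Q(\alpha)=\langle\alpha|\omega|\alpha\rangle$, and let $S_W=-\int Q\ln Q\,d^{2K}\alpha/\pi^K$ be the Wehrl entropy of the input. Comparison with infinite gain yields

$$S_W+K\ln(G-1)\ \le\ \mathcal S(G)\ \le\ S_W+K\big[g(G-1)-1\big].\tag{14}$$

The lower bound is a Berezin–Lieb inequality [7,13]. The upper bound improves on the Berezin–Lieb value $S_W+K\ln G$, and it is optimal because coherent states attain it at every gain. The two sides differ by at most $K/[2(G-1)]$, whatever the input. The excess entropy therefore rises monotonically from $0$ to $S_W-K$, which also recovers Lieb's inequality $S_W\ge K$ [14].

*Conclusions.*—Antisymmetric replicas turn the amplification of a binary Fock superposition into a solvable lattice gas. This gives the exact entropy and shows that the convex-combination law does not hold. For general inputs, the vacuum minimizes the entropy gained between any two values of the gain.

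Two questions remain open. For $l=0$ and $m\ge2$, we have proved $\Delta>0$ near both ends of the interval, but have not excluded a finite number of interior zeros. We also do not know whether Eq. (12) holds for all $n>2$.

---

# Supplemental Material

## 1. Antisymmetric replicas: justification and convergence

### The integral representation

An integration by parts gives, for $\lambda>0$,

$$\int_0^\infty\frac{dt}{t^2}\big[\ln(1+t\lambda)-\lambda\ln(1+t)\big]=\int_0^\infty\frac{\lambda(1-\lambda)\,dt}{(1+t\lambda)(1+t)}=-\lambda\ln\lambda.\tag{S1}$$

The first integrand is nonnegative for $\lambda\le1$, and $T$ has only finitely many eigenvalues above $1$. We may therefore sum over the eigenvalues under the integral, which proves Eq. (3).

### The hard-core gas

Give $U_k$ the activity $xu_k$ and $V_k$ the activity $yv_k$. The main text corresponds to $x=t(1-p)$ and $y=tp$. A configuration is a finite set of sites containing no two neighbors, and its weight is the product of their activities. The activities are summable, so the partition function $\Xi(x,y)$ is finite and is the limit of those of truncated chains.

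Number the sites of one chain $j=1,2,\dots$, with activities $w_j$, and put $w_j=0$ for $j\le0$. Let $\Xi_{<j}$ and $\Xi_{>j}$ be the partition functions of the sites on either side of $j$. Define

$$L_j=\Xi_{<j}/\Xi_{<j-1},\qquad R_j=\Xi_{>j}/\Xi_{>j+1}.$$

Splitting the configurations according to whether site $j$ is occupied gives

$$L_1=1,\qquad L_{j+1}=1+\frac{w_j}{L_j},\qquad R_{j-1}=1+\frac{w_j}{R_j},\tag{S2}$$

$$\Pr(j\text{ occupied})=\frac{w_j}{D_j},\qquad D_j=w_j+L_jR_j.\tag{S3}$$

The partition function of the chain is $\prod_jL_{j+1}$, which is Eq. (6).

### The error bound

The Shannon entropy of the weights $\{(1-p)u_k,\,pv_k\}$ is $(1-p)S_l+pS_m+h(p)$. Writing both this entropy and $S(p)$ in the form (3), and subtracting, gives Eq. (7).

Since $1\le L_j\le1+w_{j-1}$, we have

$$0\le\ln\frac{1+w_j}{L_{j+1}}\le\ln\frac{(1+w_j)(1+w_{j-1})}{1+w_j+w_{j-1}}.$$

Write $w_j=tc$ and $w_{j-1}=tc'$. By Eq. (S1), the integral of the right-hand side against $dt/t^2$ is

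$$c\ln(1+c'/c)+c'\ln(1+c/c')\le2\sqrt{cc'},$$

where we used $\ln(1+s)\le\sqrt s$. Adding the bounds for the sites $U_k$ and $V_k$ proves Eq. (8).

## 2. Entropy produced by amplifying a superposition of two Fock states

### Calculation of $S'(p)$

Let $N_U=x\partial_x\ln\Xi$ and $N_V=y\partial_y\ln\Xi$ be the mean numbers of occupied sites of each type. Differentiating Eq. (3) gives

$$S'(p)=\int_0^\infty\frac{dt}{t}\Big[\frac{N_V}{y}-\frac{N_U}{x}\Big]=\int_0^\infty\frac{dt}{t}\sum_k\Big[\frac{v_k}{D_{V_k}}-\frac{u_k}{D_{U_k}}\Big].\tag{S4}$$

To justify this, we bound the last integrand uniformly in $p\in[0,1]$. For $t\le1$, the bounds $1\le D_j\le t+(1+t)^2$ and $\sum u_k=\sum v_k=1$ show that the sum is $O(t)$.

For $t\ge1$, choose $C\ge1$ such that $v_{k-d}\le Cv_k$ and $u_{k+d}\le Cu_k$ for all $k$. Let $j$ be either of the sites $U_k,V_k$, let $w$ be its activity, and let $w'$ be that of the other. Applying Eq. (S2) on the side of the other site gives

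$$D_j\ge1+w+\frac{w'}{C(1+w)}\ge2\sqrt{\frac{\max(w,w')}{C}}\ge\sqrt{\frac{2t\min(u_k,v_k)}{C}}.$$

The series $\sum_k(u_k+v_k)/\sqrt{\min(u_k,v_k)}$ converges, so the sum in Eq. (S4) is $O(t^{-1/2})$. By dominated convergence, $S$ is continuously differentiable on $[0,1]$, and Eq. (S4) holds up to the endpoints.

### Adjacent levels: proof of (i)

For $m=l+1$ there is a single chain. A $U$-run is a maximal interval of indices $k$ for which $U_k$ is occupied, and $V$-runs are defined likewise. Let $M_U$ and $M_V$ be the mean numbers of runs. Then

$$P_U=N_U-M_U=\sum_k\Pr(U_k,U_{k+1}\text{ occupied}),$$

and similarly for $P_V$. Let $\alpha_k$ be the probability that a $U$-run ends at $k$, and $\alpha_k'$ the probability that one starts at $k$. Counting the runs and their lengths,

$$\sum_k\alpha_k=M_U,\qquad\sum_k\big[(k+1)\alpha_k-k\alpha'_k\big]=N_U.\tag{S5}$$

Moving a particle from $U_k$ to $V_k$ maps the configurations where a $U$-run ends at $k$ bijectively onto those where a $V$-run starts at $k$. For $k\ge1$, moving it from $U_k$ to $V_{k-1}$ maps those where a $U$-run starts at $k$ bijectively onto those where a $V$-run ends at $k-1$. By Eq. (4),

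$$\frac{v_k}{u_k}=\frac{(1-q)(k+m)}{m},\qquad\frac{v_{k-1}}{u_k}=\frac{(1-q)k}{qm}.$$

Counting the $V$-runs by their first and by their last sites therefore gives

$$M_V=\frac{y(1-q)}{xm}\sum_k(k+m)\alpha_k,\qquad qM_V=\frac{y(1-q)}{xm}\sum_kk\alpha_k'.$$

Subtracting and using Eq. (S5), we obtain $mxM_V=y(N_U+lM_U)$. Equivalently,

$$\frac{N_V}{y}-\frac{N_U}{x}=\frac{P_V}{y}-\frac lm\frac{P_U}{x}.$$

We insert this in Eq. (S4) and rescale $t$ separately in the two terms. Regarding $P_U,P_V$ as functions of $(x,y)$, and with $z^2=p/(1-p)$,

$$S'(p)=\int_0^\infty\frac{dt}{t^2}\Big[P_V(t/z^2,\,t)-\frac lm\,P_U(t,\,z^2t)\Big].\tag{S6}$$

The two integrals converge separately. Indeed, $P_U$ and $P_V$ are $O(t^2)$ at small $t$, and $O(\sqrt t)$ at large $t$ because $w_j/D_j\le\sqrt{w_j}$.

If site $j$ is occupied, the chain starts afresh at $j+2$. Hence

$$\Pr(j,\,j+2\text{ occupied})=\frac{w_j}{w_j+L_jR_j}\cdot\frac{w_{j+2}}{w_{j+2}+R_{j+2}}.$$

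Induction on Eq. (S2), first for truncated chains and then in the limit, shows that $L$ and $R$ at a $V$ site are nondecreasing in $x$ and nonincreasing in $y$. The reverse holds at a $U$ site. Moreover, $L_{V_k}=1+xu_k/L_{U_k}$ increases strictly with $x$.

Thus $P_V$ decreases strictly with $x$, and $P_U$ does not increase with $y$. By Eq. (S6), $S'$ increases strictly with $z$, so $S$ is strictly convex. For $l=0$, Eq. (S6) also gives $S'>0$ on $(0,1)$.

### The endpoint slopes: proof of Eqs. (10) and (11)

From now on $l=0$. We set $\phi(0)=0$ and $\phi(1)=1$. Partial fractions give, for $c>0$ and $c'\ge0$,

$$\int_0^\infty\frac{dt}{t}\Big[\frac1{(1+tc)(1+tc')}-\frac1{1+t}\Big]=-\ln c-\phi(c'/c).\tag{S7}$$

The inequality between the geometric and logarithmic means reads $\phi(s)\le\sqrt s$, and it is strict for $0<s<1$.

At $p=0$ we have $D_{U_k}=1+tu_k$ and $D_{V_k}=(1+tu_k)(1+tq^mu_k)$. Equations (S4) and (S7) yield

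$$S'(0)=-\sum_k(v_k-u_k)\ln u_k-\phi(q^m).$$

Here $\ln u_k=\ln(1-q)+k\ln q$ and $\sum_kk(v_k-u_k)=mq/(1-q)$. The first term is thus $m\phi(q)$, which proves Eq. (10). Subtracting $S_m-S_0$,

$$\Delta'(0)=\sum_kv_k\ln\frac{v_k}{u_k}-\phi(q^m),\qquad\frac{v_k}{u_k}=G^{-m}\prod_{j=1}^k\Big(1+\frac mj\Big).$$

For $m\ge2$ we have $\ln(1+m/j)\ge m/(j+m/2)\ge m/(j+m-1)$. Therefore

$$\ln\frac{v_k}{u_k}\ge-m\ln G+m\sum_{j=1}^k\frac1{j+m}+1-\frac m{k+m}.$$

We average with respect to $v_k$, using $\sum_k\binom{k+m}kq^k=G^{m+1}$. Differentiating this identity in $m$ shows that $\sum_{j=1}^k(j+m)^{-1}$ has mean $\ln G$. Replacing $m$ by $m-1$ in it shows that $m/(k+m)$ has mean $1-q$. Hence $\sum_kv_k\ln(v_k/u_k)\ge q$. Since $\phi(q^m)<q^{m/2}\le q$, the first part of Eq. (11) follows.

At $p=1$ we have $D_{V_k}=1+tv_k$ and $D_{U_k}=(1+tv_k)(1+tv_{k-m})$. In the same way,

$$-\Delta'(1)=\sum_ku_k\ln\frac{u_k}{v_k}-\sum_{k\ge m}u_k\,\phi\Big(\frac{v_{k-m}}{v_k}\Big).$$

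Because $\sum_{k\ge j}u_k=q^j$, the first sum equals

$$\sum_{j\ge1}q^j\Big[\frac mj-\ln\Big(1+\frac mj\Big)\Big]\ge(2-\ln3)q+(1-\ln2)q^2>0.9\,q+0.3\,q^2.$$

In the second sum, $v_{k-m}/v_k\le q^{-m}$ for all $k$, and $v_0/v_m=q^{-m}/\binom{2m}m\le q^{-m}/4$. That sum is therefore at most

$$q^{-m/2}\big(\tfrac12u_m+q^{m+1}\big)=\tfrac12q^{m/2}(1+q)\le\tfrac12(q+q^2).$$

This is smaller than $0.9\,q+0.3\,q^2$, so $\Delta'(1)<0$.

### Analyticity: end of the proof of (iii)

Let $\rho_0$ be the amplified vacuum, and let $X=c\,a^{\dagger m}$ with $c=(1-q)^{m/2}/\sqrt{m!}$. Then $\Psi=\Gamma_z/\sqrt{1+z^2}$, where $\Gamma_z=(1+zX)\rho_0^{1/2}$ is trace class. Fix $z_0>0$. For $e$ in the range of $\rho_0^{1/2}$,

$$\|(1+z_0X)e\|^2\ge\|(1+z_0X)e\|^2-\|(1+z_0X^\dagger)e\|^2=z_0^2\langle e,[X^\dagger,X]e\rangle\ge z_0^2c^2\|e\|^2.$$

It follows that $\|Xe\|\le C\|(1+z_0X)e\|$ for some constant $C$. Hence $\Gamma_{z_0+\epsilon}=(1+\epsilon Y)\Gamma_{z_0}$ for a bounded operator $Y$. With $T_z=\Gamma_z\Gamma_z^\dagger$ and $E=\epsilon(Y+Y^\dagger)+\epsilon^2Y^\dagger Y$,

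$$\ln\frac{\det(1+tT_{z_0+\epsilon})}{\det(1+tT_{z_0})}=\operatorname{tr}\ln\Big(1+\frac{tT_{z_0}}{1+tT_{z_0}}E\Big).$$

The right-hand side is analytic in $\epsilon$ on a complex disk where $\|E\|\le1/2$. Uniformly on that disk, it is bounded by $\sqrt t\,\operatorname{tr}\sqrt{T_{z_0}}$, and it equals $t\operatorname{tr}(T_{z_0}E)+O(t^2)$ at small $t$. Also, $\operatorname{tr}(T_{z_0}E)=\operatorname{tr}T_{z_0+\epsilon}-\operatorname{tr}T_{z_0}$.

Equation (3) now shows that $\operatorname{tr}T_z\ln T_z$ is real analytic for $z>0$. Hence $\Delta$ is real analytic on $(0,1)$. By Eq. (11) it is positive near both ends of this interval, so it has finitely many zeros.

## 3. Entropy produced by amplifying an arbitrary state

### The output as an operator

For $n>1$, $Z_n$ is continuous in $\omega$ in trace norm, and continuous in $G\ge1$. It therefore suffices to prove Eq. (12) for $G>1$ and for inputs supported on finitely many Fock states.

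We use the Bargmann space of entire functions of $\zeta\in\mathbb C^K$, with measure $e^{-|\zeta|^2}d^{2K}\zeta/\pi^K$. A purification of $\omega$ is a polynomial $f(\zeta)$ with values in a finite-dimensional reference space. By Eq. (4) and linearity, the coefficient matrix of the output is the operator

$$(\Psi e)(\zeta)=F(\zeta)\,e(\tau\zeta),\qquad F(\zeta)=G^{-K/2}f(\zeta/\sqrt G).\tag{S8}$$

It maps the idlers to the signal and reference, and $\Psi^\dagger\Psi$ is the transpose of $\sigma$.

This operator is injective. It has finitely many nonzero diagonals, with exponentially decaying entries, so it remains Hilbert–Schmidt when multiplied by ladder operators on either side. Write its singular value decomposition as $\Psi e_i=\sqrt{\lambda_i}\,\varphi_i$, with $\lambda_i>0$. The $e_i$ form an orthonormal basis, and the $\varphi_i$ form an orthonormal basis of the closure of the range. All these vectors lie in the domain of every polynomial in the ladder operators.

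Fix one mode, say the first, and write $a=\partial/\partial\zeta_1$ and $a^\dagger=\zeta_1$ on both spaces. Equation (S8) gives

$$\Psi a^\dagger=\tau a^\dagger\Psi,\qquad(a\Psi e-\tau\Psi ae)(\zeta)=\partial_1F(\zeta)\,e(\tau\zeta).\tag{S9}$$

Define

$$W_{ij}=|\langle\varphi_i,a^\dagger\varphi_j\rangle|^2,\qquad\xi_{ij}=\lambda_j/\lambda_i,$$

and let $\kappa_i$ be the squared norm of the component of $a\varphi_i$ orthogonal to the range of $\Psi$.

### Three sum rules

The first two rules express $[a,a^\dagger]=1$ in the two Schmidt bases, a device also used in Ref. [15]. By Eq. (S9), $a^\dagger\varphi_i$ lies in the range of $\Psi$. The identity $\|a^\dagger\varphi_i\|^2-\|a\varphi_i\|^2=1$ thus reads

$$\sum_jW_{ji}-\sum_jW_{ij}-\kappa_i=1.\tag{S10}$$

Equation (S9) also gives

$$\langle e_i,a^\dagger e_j\rangle=\sqrt{q\xi_{ij}}\,\langle\varphi_i,a^\dagger\varphi_j\rangle.\tag{S11}$$

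The identity $\|a^\dagger e_i\|^2-\|ae_i\|^2=1$ then becomes

$$\sum_jq\xi_{ji}W_{ji}-\sum_jq\xi_{ij}W_{ij}=1.\tag{S12}$$

The third rule adapts the standard proof that subnormal operators are hyponormal [16]. Put $\eta_i(\zeta)=e_i(\tau\zeta)/\sqrt{\lambda_i}$, so that $\varphi_i=\eta_iF$, and define

$$\chi_i=\eta_i\,\partial_1F=a\varphi_i-\tau\lambda_i^{-1/2}\Psi ae_i.$$

By Eq. (S11), $\langle\varphi_j,\chi_i\rangle=(1-q\xi_{ij})\langle\varphi_j,a\varphi_i\rangle$. The vectors $\chi_i$ and $a\varphi_i$ have the same component orthogonal to the range. Hence

$$\|\chi_i\|^2=\sum_j(1-q\xi_{ij})^2W_{ij}+\kappa_i,\qquad\sum_j|\langle\varphi_i,\chi_j\rangle|^2=\sum_j(1-q\xi_{ji})^2W_{ji}.$$

Consider the scalar function $H=F^\dagger\partial_1F/|F|^2$, defined almost everywhere. The Cauchy–Schwarz inequality gives $|\bar H\varphi_i|\le|\chi_i|$ pointwise. In the full $L^2$ space of the Gaussian measure, we have $\langle\varphi_i,\chi_j\rangle=\langle\bar H\varphi_i,\varphi_j\rangle$. Bessel's inequality then gives

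$$\sum_j|\langle\varphi_i,\chi_j\rangle|^2\le\|\bar H\varphi_i\|^2\le\|\chi_i\|^2,$$

that is,

$$\sum_j(1-q\xi_{ji})^2W_{ji}-\sum_j(1-q\xi_{ij})^2W_{ij}-\kappa_i\le0.\tag{S13}$$

Multiply Eqs. (S10), (S12) and (S13) by $\lambda_i^n$ and sum over $i$. Since $\lambda_i^n\le\lambda_i$, the resulting sums of positive terms are bounded by the squared Hilbert–Schmidt norms of $a^\dagger\Psi$, $\Psi a$ and $a\Psi-\tau\Psi a$, respectively. They may therefore be rearranged. In terms of the finite signed measure

$$\nu=\sum_{i,j}W_{ij}(\lambda_j^n-\lambda_i^n)\,\delta_{\xi_{ij}}-\Big(\sum_i\kappa_i\lambda_i^n\Big)\delta_0$$

on $[0,\infty)$, and with $\xi_0=1/q$, the three rules give

$$\int d\nu=Z_n,\qquad\int(\xi-\xi_0)\,d\nu=0,\qquad\int(\xi-\xi_0)^2\,d\nu\le0.\tag{S14}$$

In addition, the definition of $\nu$ shows that

$$(\xi-1)\,d\nu\ge0.\tag{S15}$$

### Calculation of the derivative of $Z_n$

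The output vector is in the domain of the generator of $U$, so $\Psi$ is differentiable in $r$ in Hilbert–Schmidt norm. By Eq. (S9), the chosen mode contributes to $\partial_r\Psi$ the term

$$a^\dagger\Psi a-a\Psi a^\dagger=\tau^{-1}\Psi a^\dagger a-\tau aa^\dagger\Psi.$$

The standard formula for the derivative of a Schatten norm is

$$\partial_rZ_n=2n\sum_i\lambda_i^{n-1/2}\operatorname{Re}\langle\varphi_i,(\partial_r\Psi)e_i\rangle.$$

The contribution of the chosen mode is therefore

$$2n\sum_i\lambda_i^n\big(\tau^{-1}\|ae_i\|^2-\tau\|a^\dagger\varphi_i\|^2\big)=-2n\tau\sum_{i,j}W_{ij}\lambda_i^n\big(\xi_{ij}^n-\xi_{ij}\big).$$

Let $\Theta(\xi)=(\xi-1)/(\xi^n-1)$, with $\Theta(1)=1/n$. Using $\Theta(0)=1$ and $d\ln G=2\tau\,dr$, we obtain

$$G\,\partial_GZ_n=-n\sum_{\text{modes}}\int(1-\Theta)\,d\nu,\tag{S16}$$

where each mode has its own measure $\nu$. Direct differentiation of the vacuum value gives

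$$G\,\partial_G\ln Z_n^0=-nK\,[1-\Theta(\xi_0)].$$

Equation (12) thus follows if, for each mode,

$$\int\Theta\,d\nu\le Z_n\,\Theta(\xi_0).\tag{S17}$$

### Proof of the monotonicity

For $s>0$ we have the identity

$$\frac1{s+\xi}=\frac1{s+\xi_0}-\frac{\xi-\xi_0}{(s+\xi_0)^2}+\frac{(\xi-\xi_0)^2}{(s+\xi_0)^2(s+1)}-\frac{(\xi-\xi_0)^2(\xi-1)}{(s+\xi_0)^2(s+1)(s+\xi)}.$$

Integrate it against $\nu$. By Eq. (S14), the second term contributes zero and the third a nonpositive amount. By Eq. (S15), the fourth also contributes a nonpositive amount. Hence

$$\int\frac{d\nu}{s+\xi}\le\frac{Z_n}{s+\xi_0}.\tag{S18}$$

For $n=2$ we have $\Theta(\xi)=1/(1+\xi)$, and Eq. (S17) is the case $s=1$.

For $1<n<2$, the only solution of $\xi^n=1$ in the plane cut along $(-\infty,0]$ is $\xi=1$. Thus $\Theta$ is analytic there. It is bounded near the cut and decays as $|\xi|^{1-n}$. Cauchy's formula, with the contour collapsed onto the cut, gives

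$$\Theta(\xi)=\frac{-\sin\pi n}{\pi}\int_0^\infty\frac{(1+s)\,s^n}{|s^ne^{i\pi n}-1|^2}\,\frac{ds}{s+\xi}.$$

The density is positive, and the formula extends to $\xi=0$ by monotone convergence. We integrate Eq. (S18) against this density. Fubini's theorem applies because $\nu$ has finite variation and $\Theta\le1$. This proves Eq. (S17), and hence Eq. (12).

As $n\downarrow1$, the Rényi entropy $(1-n)^{-1}\ln Z_n$ increases to $\mathcal S(G)$, whether finite or not. Equation (13) follows for every input.

### The high-gain limit

Equation (S8) remains valid for an arbitrary input, with $f$ taking values in a Hilbert space and $Q(\alpha)=|f(\bar\alpha)|^2e^{-|\alpha|^2}$. Integrals below are taken with respect to $d^{2K}\alpha/\pi^K$.

Evaluating $\|\Psi e\|^2$ from Eq. (S8) shows that

$$\Psi^\dagger\Psi=\int P(\beta)\,|\beta\rangle\langle\beta|,\qquad P(\beta)=(G-1)^{-K}Q\big(\beta/\sqrt{G-1}\big).$$

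Jensen's inequality gives $\lambda_i^n\le\int P^n|\langle\beta|e_i\rangle|^2$, and so $Z_n\le\int P^n$.

On the other side, $\langle\alpha|\Psi\Psi^\dagger|\alpha\rangle$ is an operator of rank at most one on the reference space, with trace $G^{-K}Q(\alpha/\sqrt G)$. By Jensen's inequality, the trace of $\langle\alpha|(\Psi\Psi^\dagger)^n|\alpha\rangle$ is at least the $n$th power of this number. Integrating over $\alpha$, we arrive at the Berezin–Lieb bounds [7,13]

$$G^{K(1-n)}\int Q^n\ \le\ Z_n\ \le\ (G-1)^{K(1-n)}\int Q^n.\tag{S19}$$

As $G\to\infty$ we have $Z_n^0\sim(G^{1-n}/n)^K$, so $Z_n/Z_n^0\to n^K\int Q^n$. By Eq. (12), at every gain,

$$Z_n\ \ge\ n^KZ_n^0\int Q^n.\tag{S20}$$

Since $Q$ is a probability density bounded by $1$, the quantity $(1-n)^{-1}\ln\int Q^n$ increases to $S_W$ as $n\downarrow1$. Applying $(1-n)^{-1}\ln$ to Eq. (S20) and to the upper bound in Eq. (S19), and letting $n\downarrow1$, gives the two sides of Eq. (14).

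Their difference is $K\big[G\ln\frac G{G-1}-1\big]$. This is at most $K/[2(G-1)]$, by the trapezoid bound $\ln\frac G{G-1}\le\frac12\big(\frac1{G-1}+\frac1G\big)$.
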